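\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\PAPA}{\mathrm{PAPA}}

\title{Optimal Restarted Penalty Algorithms for Constrained Convex Optimization\\ under Primal and Dual Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

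\begin{document}
\maketitle

\begin{abstract}
We determine how fast proximal splitting methods can solve nonsmooth constrained convex problems when the primal and dual objectives grow away from a saddle point.
Suppose that their $\eps$-level sets have radii $O(\eps^a)$ and $O(\eps^b)$, with $a,b\in[0,1)$.
Then the optimal number of iterations is $\Theta(\eps^{-(1-a-b)})$ if $a+b<1$, $\Theta(\log^2(1/\eps))$ if $a+b=1$, and $\Theta(\log(1/\eps))$ if $a+b>1$.
A restarted proximal alternating penalty algorithm attains these bounds without averaging the primal iterates, and the lower bounds hold for all deterministic methods.
In particular, quadratic growth of both objectives lowers the known $\widetilde O(\eps^{-1/2})$ bound to $O(\log^2(1/\eps))$, yet it is not enough for a dimension-free linear rate.
The analysis rests on a new error bound.
It also shows that, at saddle points in the relative interior of the solution set, quadratic growth is equivalent to the usual KKT error bound up to one logarithmic factor.
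This factor is necessary for general convex data and disappears for semialgebraic data.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textbf{Problem statement:}
This paper concerns the convex program
\begin{equation}\label{eq:prob}
F^\star:=\min_{x,y}\big\{F(x,y):=f(x)+g(y)\ \mid\ Ax+By-c\in\Kc\big\},
\end{equation}
where $f$ and $g$ are proper, closed and convex, $\Kc$ is a nonempty closed convex set, and all spaces are finite-dimensional.
One iteration of a splitting method solves a penalized subproblem in $x$, evaluates a proximal operator of $g$, and multiplies by $B$ and $B^\top$.

Tran-Dinh \cite{TD} introduced the proximal alternating penalty algorithm (PAPA) for \eqref{eq:prob}.
Its rate is $O(1/k)$ in general, and a variant achieves $O(1/k^2)$ when $g$ is strongly convex.
Neither rate can be improved in the worst case \cite{OX,WS}.
However, several experiments in \cite{TD} show much faster convergence once the method is restarted with a shifted multiplier, also without strong convexity.
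No analysis of restarting is given there.

For smooth minimization, the effect of restarting is well understood: the optimal rate is determined by the growth of the objective around its minimizers \cite{NN,RA}.
Problem \eqref{eq:prob} has two objectives, a primal one and a dual one.
We ask which rate their growth determines, and whether restarting attains it.

\medskip
\noindent\textbf{Our approach and related work:}
One line of work assumes growth of a single objective.
Gilpin, Pe\~na and Sandholm \cite{GPS} restarted Nesterov's smoothing method \cite{Nes} to solve matrix games at a linear rate.
Xu, Yan, Lin and Yang \cite{XYLY} obtained $\widetilde O(\eps^{-(1-a)})$ iterations when the primal level sets have radius $O(\eps^a)$.
Wei, Yu, Ling and Neely \cite{WYLN} obtained $\widetilde O(\eps^{-2/(2+b)})$ iterations for constrained problems when the dual level sets have radius $O(\eps^b)$.
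The restarted penalty scheme of \cite{TAFC} has a guaranteed rate of $O(1/k)$.
Recent schemes for minimization adapt to unknown growth \cite{JTZ,WG}.
To our knowledge, no earlier result combines the two exponents, and the best bound that follows from quadratic growth of both objectives has been $\widetilde O(\eps^{-1/2})$.

A second line of work proves linear convergence from conditions that involve the primal and dual variables jointly.
Examples are metric subregularity of the KKT mapping, sharpness of the normalized duality gap \cite{AHLL}, and quadratic growth of the smoothed gap \cite{Fer}.
For minimization, subregularity is equivalent to quadratic growth \cite{AG,DL}.
For KKT systems, characterizations and sufficient conditions are known under additional structure, such as reducible cones \cite{DSZ} or strictly complementary semidefinite programs \cite{KJY}.

The obstacle in the general case is the following.
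Primal growth says that some multiplier certifies that a given point is suboptimal.
But this multiplier may be far from the dual solution, and a first-order method needs many iterations to reach it.
We show that such a multiplier can always be chosen close to the dual solution.
To bound its distance we use dual growth at the next coarser accuracy, then primal growth at the accuracy after that, and so on.
The result is a sum over scales, similar to Marchaud's inequality in approximation theory \cite{DeV}.

\medskip
\noindent\textbf{Our contribution:}
Let $\chi$ be the condition number defined in \eqref{eq:chi}, and put
\begin{equation}\label{eq:rate}
\Nc(\eps):=\begin{cases}
\chi\,\eps^{-(1-a-b)} & \text{if } a+b<1,\\
\chi\ln^2(1/\eps) & \text{if } a+b=1,\\
\chi\ln(1/\eps) & \text{if } a+b>1.
\end{cases}
\end{equation}
\begin{itemize}
\item[(a)] We give a restarted PAPA that reaches accuracy $\eps$ in both objective value and feasibility within $O(\Nc(\eps))$ iterations (Theorem~\ref{th:upper}).
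\item[(b)] We prove that every deterministic method needs $\Omega(\Nc(\eps))$ iterations (Theorem~\ref{th:lower}).
The two bounds match in both $\eps$ and $\chi$.
When $g$ and the dual term of the Lagrangian are strongly convex, $O(\chi\ln(1/\eps))$ iterations suffice \cite{CP}.
Replacing strong convexity by quadratic growth of the two objectives therefore costs exactly one logarithm.
\item[(c)] We compare quadratic growth with the KKT error bound for arbitrary convex data, allowing multiple solutions (Theorem~\ref{th:kkt}).
This yields new rates for the unmodified Chambolle--Pock method and for its restarted Halpern variant (Corollary~\ref{co:pdhg}).
\end{itemize}
Table~\ref{tb:rates} lists some special cases.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Growth & $(a,b)$ & Earlier upper bound & Optimal order\\
\midrule
none & $(0,0)$ & $\eps^{-1}$ \cite{Nes,TD} & $\eps^{-1}$\\
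primal quadratic & $(\frac12,0)$ & $\eps^{-1/2}$ \cite{XYLY} & $\eps^{-1/2}$\\
dual quadratic & $(0,\frac12)$ & $\eps^{-4/5}$ \cite{WYLN} & $\eps^{-1/2}$\\
both cubic & $(\frac13,\frac13)$ & $\eps^{-2/3}$ \cite{XYLY} & $\eps^{-1/3}$\\
both quadratic & $(\frac12,\frac12)$ & $\eps^{-1/2}$ \cite{XYLY} & $\ln^2(1/\eps)$\\
\bottomrule
\end{tabular}
\caption{Iteration counts. Logarithmic factors are omitted from the earlier bounds.}\label{tb:rates}
\end{table}

Three points delimit these results.
First, in (a) and (b) growth is measured from one saddle point, so a positive exponent makes the corresponding solution unique.
The bounds of \cite{WYLN,XYLY} allow solution sets.
Part (c) allows them too, at relative interior points, and it fails at boundary points (Remark~\ref{re:boundary}).
Second, the algorithm in (a) uses the growth parameters, whereas those in (c) do not.
Third, the lower bound is dimension-free: the dimension of the hard instance grows with the number of iterations.

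\medskip
\noindent\textbf{Paper organization:}
Section~\ref{sec:prelim} states the assumptions and proves the key lemma.
Section~\ref{sec:alg} describes and analyzes the algorithm, and Section~\ref{sec:lower} proves its optimality.
Section~\ref{sec:ext} treats KKT error bounds and other methods.
Three technical lemmas are proved in Appendix~\ref{sec:app}.

\section{Preliminaries: Duality, growth, and quadratic penalty}\label{sec:prelim}

\subsection{Basic notation}
All vector norms are Euclidean unless stated otherwise.
We write $f^*$ for the Fenchel conjugate of $f$, $s_{\Kc}$ for the support function of $\Kc$, and $\prox_{\tau g}(y)$ for the minimizer of $g+\norm{\cdot-y}^2/(2\tau)$.
The number $\beta>0$ is a known upper bound on $\norm{B}$.
In Sections~\ref{sec:alg} and~\ref{sec:lower}, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $a$ and $b$.

\subsection{Primal and dual objectives, and the growth assumption}
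The Lagrangian of \eqref{eq:prob} is $F(x,y)+\ip{\lambda,Ax+By-c-\zeta}$, with a slack variable $\zeta\in\Kc$.
As in \cite{TD}, we make the following standing assumption.

\begin{assumption}\label{as:saddle}
The Lagrangian has a saddle point $(x^\star,y^\star,\zeta^\star,\lambda^\star)$, and the $x$-subproblem \eqref{eq:xsub} below is always solvable.
\end{assumption}

Taking the infimum of the Lagrangian over $(x,\zeta)$ gives the convex-concave function
\[
\Lc(y,\lambda):=g(y)+\ip{By,\lambda}-d(\lambda),\qquad d(\lambda):=f^*(-A^\top\lambda)+\ip{c,\lambda}+s_{\Kc}(\lambda).
\]
Its arguments always range over $\dom g\times\dom d$, and $\Lc(y^\star,\lambda)\le F^\star\le\Lc(y,\lambda^\star)$.
Fix radii $R,\Lambda>0$ and define the primal and dual objectives
\[
P(y):=\sup_{\norm{\lambda-\lambda^\star}\le\Lambda}\Lc(y,\lambda),\qquad
D(\lambda):=\inf_{\norm{y-y^\star}\le R}\Lc(y,\lambda),
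\]
with $P=+\infty$ outside $\dom g$ and $D=-\infty$ outside $\dom d$.
If $\dom g$ and $\dom d$ have diameters at most $R$ and $\Lambda$, these are the ordinary primal and dual objectives.
For the constraint $By=c$, the function $P(y)=g(y)+\ip{\lambda^\star,By-c}+\Lambda\norm{By-c}$ is an exact penalty function.

\begin{assumption}\label{as:growth}
There are $\Delta>0$ and $a,b\in[0,1)$ such that, for every $\eps\in(0,1]$,
\[
P(y)-F^\star\le\eps\Delta\ \Rightarrow\ \norm{y-y^\star}\le R\eps^a,
\qquad
F^\star-D(\lambda)\le\eps\Delta\ \Rightarrow\ \norm{\lambda-\lambda^\star}\le\Lambda\eps^b.
\]
\end{assumption}

The exponent $1/2$ is quadratic growth, and the exponent $0$ only asks for a bounded level set.
No growth of $\Lc(\cdot,\lambda^\star)$ or $\Lc(y^\star,\cdot)$ is required.
We put
\begin{equation}\label{eq:chi}
\chi:=\beta R\Lambda/\Delta,\qquad \nu:=1-a-b,
\end{equation}
and assume $\chi\ge1$, enlarging $\beta$ if necessary.

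We call $(x,y)$ an \emph{$\eps$-solution} if, for some $\zeta\in\Kc$, the residual $u:=Ax+By-c-\zeta$ satisfies
\begin{equation}\label{eq:sol}
F(x,y)-F^\star+\ip{\lambda^\star,u}+\Lambda\norm{u}\le\eps\Delta.
\end{equation}
Since $F(x,y)-F^\star+\ip{\lambda^\star,u}\ge0$, this implies
\[
\dist(Ax+By-c,\Kc)\le\frac{\eps\Delta}{\Lambda},\qquad
|F(x,y)-F^\star|\le\Big(1+\frac{\norm{\lambda^\star}}{\Lambda}\Big)\eps\Delta,\qquad
P(y)-F^\star\le\eps\Delta.
\]

\subsection{The shifted quadratic penalty}
Given $y$, a center $\lambda^0$ and a penalty $\rho>0$, the $x$-subproblem is
\begin{equation}\label{eq:xsub}
\min_{x,\ \zeta\in\Kc}\Big\{f(x)+\ip{\lambda^0,u}+\tfrac{\rho}{2}\norm{u}^2\Big\},\qquad u:=Ax+By-c-\zeta.
\end{equation}
Let $(x,\zeta)$ be a solution, and let $u$ be its residual.
Then $(x,\zeta)$ also minimizes the Lagrangian at $\xi:=\lambda^0+\rho u$.
It follows that $\xi=\prox_{\rho d}(\lambda^0+\rho By)$ and
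\begin{equation}\label{eq:Psi}
\Psi_\rho(y):=\max_\lambda\Big\{\Lc(y,\lambda)-\frac{\norm{\lambda-\lambda^0}^2}{2\rho}\Big\}
=F(x,y)+\ip{\lambda^0,u}+\tfrac{\rho}{2}\norm{u}^2 .
\end{equation}
Hence, for every $\lambda$,
\begin{equation}\label{eq:major}
\Lc(y,\lambda)\le F(x,y)+\ip{\lambda,u}
=\Psi_\rho(y)-\tfrac{\rho}{2}\norm{u}^2+\ip{u,\lambda-\lambda^0}
\le\Psi_\rho(y)+\frac{\norm{\lambda-\lambda^0}^2}{2\rho}.
\end{equation}

\subsection{An error bound across scales}
In the proofs we use \emph{normalized units}.
We replace $y$, $\lambda$ and $\Lc$ by $(y-y^\star)/R$, $(\lambda-\lambda^\star)/\Lambda$ and $(\Lc-F^\star)/\Delta$.
The function $\Lc$ keeps its form, with a saddle point at the origin and saddle value $0$.
We then have $R=\Lambda=\Delta=1$ and $\beta=\chi$, and a penalty $\rho$ becomes $\rho\Delta/\Lambda^2$.

For $j\ge0$ define
\begin{equation}\label{eq:seq}
\sigma_j:=2^{-j},\quad t_j:=\sigma_j^{1-a},\quad s_j:=\sigma_j^{1-b},\quad
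\kappa_j:=\sum_{i=0}^j\frac{\sigma_i}{s_it_i}=\sum_{i=0}^j2^{\nu i},\quad E_j:=\kappa_js_jt_j .
\end{equation}
We need a few elementary properties of these sequences (see Appendix~\ref{app:seq}).

\begin{lemma}\label{le:seq}
Let $\gamma:=\big(1-2^{\max\{a,b\}-1}\big)^{-1}$. For all $j,l,m\ge0$:
\begin{itemize}
\item[\rm(a)] $\sigma_j\le E_j$, that is, $\sigma_j^a\le\kappa_js_j$ and $\sigma_j^b\le\kappa_jt_j$;
\item[\rm(b)] $E_m\le2E_l$ if $l\le m$;
\item[\rm(c)] $\kappa_js_j\le\gamma$, $\kappa_jt_j\le\gamma$, and $t_ls_m|\kappa_l-\kappa_m|\le\gamma\,\sigma_{\min\{l,m\}}$.
\end{itemize}
\end{lemma}

In normalized units, Assumption~\ref{as:growth} gives
\begin{equation}\label{eq:minor}
P(y)\ge t_j|y|-\sigma_j,\qquad -D(\lambda)\ge s_j|\lambda|-\sigma_j\qquad\text{for all } j,\ y,\ \lambda,
\end{equation}
with $|\cdot|=\norm{\cdot}$.
Indeed, $P$ is convex and nonnegative, and $P(0)=0$.
If $P(y)<t_j\norm{y}-\sigma_j$, then $y':=\sigma_jy/(\sigma_j+P(y))$ satisfies $P(y')\le\sigma_j$ and $\norm{y'}>\sigma_j^a$, a contradiction.
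The dual inequality is proved in the same way.

The next lemma is the key to all our upper bounds.
It allows seminorms in \eqref{eq:minor}, which we will need only in Section~\ref{sec:ext}.

\begin{lemma}\label{le:key}
Work in normalized units. Let $\Pi_1,\Pi_2$ be orthogonal projections, and suppose that \eqref{eq:minor} holds with $|y|:=\norm{\Pi_1y}$ and $|\lambda|:=\norm{\Pi_2\lambda}$.
Let $j\ge0$.
For every $v$ in the range of $\Pi_1$ with $\norm{v}\le t_j$, there is $\lambda_v\in\dom d$ such that
\begin{equation}\label{eq:wit1}
\Lc(y,\lambda_v)\ge\ip{v,y}-\sigma_j\ \text{ for all }y,\qquad \norm{\lambda_v}\le1,\qquad |\lambda_v|\le3\kappa_jt_j.
\end{equation}
For every $w$ in the range of $\Pi_2$ with $\norm{w}\le s_j$, there is $y_w\in\dom g$ such that
\begin{equation}\label{eq:wit2}
\Lc(y_w,\lambda)\le\sigma_j-\ip{w,\lambda}\ \text{ for all }\lambda,\qquad \norm{y_w}\le1,\qquad |y_w|\le3\kappa_js_j.
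\end{equation}
\end{lemma}

\begin{proof}
Let $d_1$ equal $d$ on the unit ball and $+\infty$ elsewhere.
Then $d_1^*$ is finite everywhere and $P(y)=g(y)+d_1^*(By)$.
By \eqref{eq:minor} and Fenchel's duality theorem \cite[Corollary~31.2.1]{Roc},
\[
-\sigma_j\le\inf_y\{P(y)-\ip{v,y}\}=\max_{\norm{\lambda}\le1}\ \inf_y\{\Lc(y,\lambda)-\ip{v,y}\},
\]
and the maximum is attained.
A maximizer $\lambda_v$ has the first two properties in \eqref{eq:wit1}.
The point $y_w$ is obtained symmetrically.

We prove the two remaining bounds together, by induction on $j$.
They hold for $j=0$ because $\kappa_0=s_0=t_0=1$.
Let $j\ge1$ and $|\lambda_v|>0$.
Take $w:=s_{j-1}\Pi_2\lambda_v/|\lambda_v|$, and let $y_w$ be the corresponding point at level $j-1$.
Then
\[
-t_j|y_w|-\sigma_j\le\Lc(y_w,\lambda_v)\le\sigma_{j-1}-s_{j-1}|\lambda_v| .
\]
Divide by $s_{j-1}t_j$, and use $\sigma_{j-1}=2\sigma_j$, $s_{j-1}\ge s_j$ and the induction hypothesis:
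\[
\frac{|\lambda_v|}{t_j}\le\frac{|y_w|}{s_{j-1}}+\frac{3\sigma_j}{s_{j-1}t_j}\le3\kappa_{j-1}+\frac{3\sigma_j}{s_jt_j}=3\kappa_j .
\]
The bound on $|y_w|$ at level $j$ follows by exchanging the two variables.
\end{proof}

Under Assumption~\ref{as:growth}, the choice $v=t_jy/\norm{y}$ in \eqref{eq:wit1} gives an error bound: for $s\ge0$ and every $j$,
\begin{equation}\label{eq:eb}
\Lc(y,\lambda)\le\eta+s\norm{\lambda}\ \text{ for all }\lambda
\quad\Longrightarrow\quad
\norm{y}\le\frac{\eta+\sigma_j}{t_j}+3\kappa_js .
\end{equation}
Let $a=b=1/2$, so that $\kappa_j=j+1$.
Then a point with infeasibility $s$ and objective error $\eta=s^2$ lies within $O(s\ln(1/s))$ of the solution.
Primal growth alone would give only $O(\sqrt{s})$.

\section{Restarted proximal alternating penalty algorithm}\label{sec:alg}

\subsection{The algorithm}
The inner loop, Algorithm~\ref{alg:inner}, is Algorithm~1 of \cite{TD} with the multiplier shift proposed in \cite[Section~4.6]{TD}.
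We add one output, the average of the multipliers.
Algorithm~\ref{alg:outer} prescribes the restarts.

\begin{algorithm}[ht]
\caption{$\PAPA(y^0,\lambda^0,\rho,N)$}\label{alg:inner}
\begin{algorithmic}[1]
\State Set $\hat y^0:=y^0$.
\For{$i=0,\dots,N-1$}
\State Set $\varrho_i:=(i+1)\rho/N$. Solve \eqref{eq:xsub} at $(\hat y^i,\lambda^0,\varrho_i)$ and set $\xi^i:=\lambda^0+\varrho_iu$.
\State Set $y^{i+1}:=\prox_{g/(\varrho_i\beta^2)}\big(\hat y^i-B^\top\xi^i/(\varrho_i\beta^2)\big)$.
\State Set $\hat y^{i+1}:=y^{i+1}+\frac{i}{i+2}(y^{i+1}-y^i)$.
\EndFor
\State \Return $y^+:=y^N$ and $\lambda^+:=\frac1N\sum_{i=0}^{N-1}\xi^i$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Restarted PAPA of depth $J$}\label{alg:outer}
\begin{algorithmic}[1]
\State Take $(y,\lambda)$ with $\norm{y-y^\star}\le R$ and $\norm{\lambda-\lambda^\star}\le\Lambda$.
\State Set $N_j:=\lceil64\chi\kappa_j\rceil$ and $\rho_j:=45(\Lambda^2/\Delta)\kappa_jt_j/s_j$ for $0\le j\le J$.
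\For{$j=0,\dots,J$} \Comment{descent}
\State $(y,\lambda^+):=\PAPA(y,\lambda,\rho_j,N_j)$. If $j<J$, set $\lambda:=\lambda^+$.
\EndFor
\State Set $\rho:=\rho_J$.
\For{$l=J-1,\dots,0$} \Comment{ascent, with $\lambda$ fixed}
\State Set $\rho:=16\rho$, and let $y$ be the first output of $\PAPA(y,\lambda,\rho,N_l)$.
\EndFor
\State Solve \eqref{eq:xsub} at $(y,\lambda,\rho)$ and \Return $(x,y)$.
\end{algorithmic}
\end{algorithm}

The two phases have different roles.

(a)~The descent brings $y$ and $\lambda$ close to the saddle point.
Under quadratic growth its restart periods increase linearly.

(b)~When $\nu>0$, the descent leaves an infeasibility of order $s_J$, which can be much larger than the target $\sigma_J$.
The ascent removes it by raising the penalty while the stages become shorter.
This pattern resembles recursive regularization for making gradients small \cite{AZ}.

(c)~The returned $y$ is an output of a proximal operator of $g$, as in \cite{TD}.
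Only multipliers are averaged.

\subsection{Convergence analysis}

\begin{theorem}\label{th:upper}
Under Assumptions~\ref{as:saddle} and~\ref{as:growth}, Algorithm~\ref{alg:outer} returns a $2E_J$-solution after at most $2\sum_{j=0}^JN_j$ inner iterations.
Consequently, for $\eps\in(0,1/2]$ and a suitable $J$, it finds an $\eps$-solution in $O(\Nc(\eps))$ iterations.
\end{theorem}

We use the following primal-dual form of the estimate in \cite[Theorem~1]{TD}.
Its proof is in Appendix~\ref{app:papa}.

\begin{lemma}\label{le:papa}
Let $(y^+,\lambda^+)=\PAPA(y^0,\lambda^0,\rho,N)$, and let $\Psi_\rho$ have center $\lambda^0$. Then
\begin{equation}\label{eq:papa}
\Psi_\rho(y^+)\le\Lc(y,\lambda^+)+\frac{\beta^2\rho}{2N^2}\norm{y-y^0}^2\qquad\text{for all }y.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We work in normalized units and use Lemma~\ref{le:key} with identity projections.

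\emph{Step 1: the descent.}
We claim that the input $(y^0,\lambda^0)$ of stage $j$ satisfies
\begin{equation}\label{eq:inv}
\norm{y^0}\le3\kappa_js_j,\qquad\norm{\lambda^0}\le3\kappa_jt_j.
\end{equation}
This is true for $j=0$.
Assume it for $j$.
Since $\rho_j=45\kappa_jt_j/s_j$ and $N_j\ge45\chi\kappa_j$, inequalities \eqref{eq:papa} and \eqref{eq:major} give
\begin{equation}\label{eq:stage}
\Lc(y^+,\lambda)-\Lc(y,\lambda^+)\le\frac{E_j}{90}\left(\frac{\norm{y-y^0}^2}{(\kappa_js_j)^2}+\frac{\norm{\lambda-\lambda^0}^2}{(\kappa_jt_j)^2}\right)\quad\text{for all }y,\lambda.
\end{equation}
Take $y=0$ and $\lambda=\lambda_v$, where $\norm{v}=t_j$ and $\ip{v,y^+}=t_j\norm{y^+}$.
By \eqref{eq:wit1}, \eqref{eq:inv} and $\Lc(0,\lambda^+)\le0$,
\[
t_j\norm{y^+}\le\sigma_j+\frac{3^2+6^2}{90}E_j\le\frac32E_j .
\]
Thus $\norm{y^+}\le\frac32\kappa_js_j\le3\kappa_{j+1}s_{j+1}$.
In the same way, taking $\lambda=0$ and $y=y_w$ in \eqref{eq:stage} gives $\norm{\lambda^+}\le\frac32\kappa_jt_j\le3\kappa_{j+1}t_{j+1}$.
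This proves the claim.

Put $E:=E_J$ and $Z:=3\kappa_Jt_J$, so that $\rho_J=5Z^2/E$ and $E/Z=s_J/3$.
The center $\lambda^0$ of stage $J$ satisfies $\norm{\lambda^0}\le Z$, and it is not changed again.
By \eqref{eq:papa} with $y=0$ and \eqref{eq:inv}, the output of stage $J$ satisfies $\Psi_{\rho_J}(y^+)\le E/10$.

\emph{Step 2: the ascent.}
We claim that the $i$-th ascent stage increases the value of the penalty function by at most $\frac{16}{5}4^{-i}E$.
Since $\frac1{10}+\frac{16}{5}\sum_{i\ge1}4^{-i}=\frac76$, this value then never exceeds $7E/6$.

Consider the $i$-th stage.
Let $l:=J-i$, let $y$ be its input, and let $\rho:=16^{i-1}\rho_J$ be the previous penalty.
By induction, $W:=\Psi_\rho(y)\le7E/6$.
Let $u$ be the residual of \eqref{eq:xsub} at $(y,\lambda^0,\rho)$.
By \eqref{eq:major},
\begin{equation}\label{eq:affine}
\Lc(y,\lambda)\le\eta+\ip{u,\lambda}\ \text{ for all }\lambda,\qquad \eta:=W-\tfrac{\rho}{2}\norm{u}^2+Z\norm{u}.
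\end{equation}
Taking $\lambda=0$ shows that $\eta\ge0$.
Together with $\rho\ge5Z^2/E$, this yields
\[
\norm{u}\le\frac{2Z}{\rho}+\sqrt{\frac{7E}{3\rho}}\le\frac{s_J}{3}\Big(\frac25+\sqrt{\frac7{15}}\Big)\le s_l,
\qquad \eta\le W+\frac{Z^2}{2\rho}\le2E\le4E_l,
\]
where the last inequality is Lemma~\ref{le:seq}(b).
The error bound \eqref{eq:eb} at level $l$ now gives $\norm{y}\le8\kappa_ls_l$.

Next we construct a point near $y$ for which the residual in \eqref{eq:affine} cancels.
If $u=0$, let $y':=y$.
Otherwise let $w:=s_lu/\norm{u}$, take $y_w$ from \eqref{eq:wit2} at level $l$, and put
\[
y':=(1-\vartheta)y+\vartheta y_w,\qquad \vartheta:=\frac{\norm{u}}{\norm{u}+s_l}\le\frac{\norm{u}}{s_l}.
\]
We have $(1-\vartheta)u=\vartheta w$.
Convexity, \eqref{eq:affine} and \eqref{eq:wit2} therefore give
\[
\Lc(y',\lambda)\le\eta+\sigma_l^b\norm{u}\ \text{ for all }\lambda,\qquad \norm{y'-y}\le11\kappa_l\norm{u}.
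\]
Apply \eqref{eq:papa} with penalty $16\rho$ and comparison point $y'$.
Since $N_l\ge64\chi\kappa_l$ and $8\cdot11^2/64^2<1/4$,
\[
\Psi_{16\rho}(y^+)\le\eta+\sigma_l^b\norm{u}+\tfrac{\rho}{4}\norm{u}^2
=W-\tfrac{\rho}{4}\norm{u}^2+(Z+\sigma_l^b)\norm{u}
\le W+\frac{(Z+\sigma_l^b)^2}{\rho}.
\]
By Lemma~\ref{le:seq}(a), $\sigma_l^b\le2^i\sigma_J^b\le2^iZ/3$, so $Z+\sigma_l^b\le2^iZ$.
The increase is thus at most $4^iE/(5\cdot16^{i-1})$, as claimed.

\emph{Step 3: accuracy and cost.}
The final penalty is $\rho=5\cdot16^JZ^2/E$.
Since $1\le2^J\sigma_J^b\le2^JZ/3$, we have $(1+Z)^2/(2\rho)\le E/5$.
By \eqref{eq:major}, the output satisfies $F(x,y)-F^\star+\ip{\lambda,u}\le\frac76E+\frac15E\le2E$ whenever $\norm{\lambda}\le1$.
In the original units this is \eqref{eq:sol} with $\eps=2E$.

Finally, $E_J=\kappa_J2^{-(1+\nu)J}$, and $1+\nu>0$.
If $\nu>0$, then $E_J=O(2^{-J})$ and $\sum_jN_j=O(\chi2^{\nu J})$.
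If $\nu=0$, then $E_J=(J+1)2^{-J}$ and $\sum_jN_j=O(\chi(J+1)^2)$.
If $\nu<0$, then $E_J=O(2^{-(1+\nu)J})$ and $\sum_jN_j=O(\chi(J+1))$.
In each case, the least $J$ with $2E_J\le\eps$ gives the bound $O(\Nc(\eps))$.
\end{proof}

\section{Optimality of the algorithm}\label{sec:lower}

\subsection{The lower bound}
We consider arbitrary deterministic methods.
A method is given $f$, $A$, $B$, $c$, $\Kc$ and all the parameters $a,b,R,\Lambda,\Delta,\beta$.
It learns about $g$ through queries, each of which returns $g(y)$ and $\prox_{\tau g}(y)$ for $y$ and $\tau$ of its choice.
All other computation is free, and no span condition is imposed.

\begin{theorem}\label{th:lower}
Let $a,b\in[0,1)$, and let $R,\Lambda,\Delta,\beta$ be such that $\chi\ge84\gamma$.
Let $\eps$ be smaller than a constant depending only on $a$ and $b$.
Suppose that a deterministic method returns an $\eps$-solution after at most $N$ queries on every instance that satisfies Assumptions~\ref{as:saddle} and~\ref{as:growth} with $\norm{y^\star}\le R$ and $\lambda^\star=0$.
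Then $N=\Omega(\Nc(\eps))$.
\end{theorem}

\subsection{The hard instances}
By scaling we may take $R=\Lambda=\Delta=1$ and $\beta=\chi$.
Fix $J\in\{0,1,\dots\}\cup\{\infty\}$ and an orthogonal $n\times n$ matrix $Q$.
Put
\[
\theta:=\frac1{42\gamma},\qquad L_j:=\theta\chi\kappa_j\ge2,\qquad \alpha_j:=1-\frac1{L_j},
\]
and let $o_j:=\sigma_j$ for $j<J$ and $o_J:=0$.
On pairs $(p,q)\in\R^n\times\R^n$ define
\begin{equation}\label{eq:hard}
f(p,q):=\sup_{0\le j\le J}\big\{6t_jL_j\norm{q-\alpha_jp}-o_j\big\},\qquad
g(p,q):=\begin{cases}0&\text{if }p=h+Qq,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
The constraint is $\chi(y-x)=0$.
For finite $J$, we require that $p^\star:=(I-\alpha_JQ)^{-1}h$ have norm $\theta\sigma_J^a$, and we put $y^\star:=(p^\star,\alpha_Jp^\star)$.
For $J=\infty$, the supremum runs over all $j\ge0$, and we take $h=p^\star=0$ and $y^\star=0$.

Near the solution, the problem is a linear system whose condition number can be of order $L_J$.
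The terms with $j<J$ supply the growth at larger distances.
The following lemma is proved in Appendix~\ref{app:hard}.

\begin{lemma}\label{le:hard}
The instance \eqref{eq:hard} satisfies Assumptions~\ref{as:saddle} and~\ref{as:growth} with $\lambda^\star=0$, $F^\star=0$ and $\norm{y^\star}\le1$. Moreover:
\begin{itemize}
\item[\rm(a)] If $J$ is finite, then $P(p,q)\ge6t_J\norm{p-p^\star}$.
\item[\rm(b)] Let $J=\infty$, $a=b=1/2$, $n=1$ and $Q=1$. For every $m\ge0$ there is $y\in\dom g$ such that $\theta(m+1)s_m\le\norm{y}\le5\theta(m+1)s_m$ and $\Lc(y,\lambda)\le s_m^2+3s_m\norm{\lambda}$ for all $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We use the classical resisting oracle for linear equations \cite{Nem}; see \cite{DEM} for recent results on that problem.
Fix a finite $J$, and put $\alpha:=\alpha_J$, $M:=2N+1+\lceil L_J\rceil$ and $n:=M+2N+1$.
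We will choose orthonormal vectors $e_i$, indexed modulo $M$.
The matrix $Q$ maps $e_i$ to $e_{i+1}$ and is the identity on the orthogonal complement of their span.
With $h$ a multiple of $e_0$, the vector $p^\star$ is a multiple of $\sum_{i=0}^{M-1}\alpha^ie_i$.
Its norm does not depend on the choice of the $e_i$, so $h$ can be fixed in advance to give $\norm{p^\star}=\theta\sigma_J^a$.
The function $f$ does not depend on $Q$.

For every $\tau$ we have
\[
\prox_{\tau g}(p,q)=\tfrac12\big(h+p+Qq,\ q+Q^\top(p-h)\big).
\]
Thus a query is answered by $Qq$ and $Q^\top(p-h)$.
Suppose that $e_{-i},\dots,e_i$ have been chosen when query $i+1$ is made.
Choose $e_{i+1}$ and $e_{-i-1}$ orthogonal to both components of every query made so far, and impose the same condition on all later vectors.
Then the answer is determined by the vectors already chosen.
After $N$ queries the method returns a pair $(\hat x,\hat y)$, with $\hat y=(\hat p,\hat q)$.
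Choose the remaining vectors $e_i$, $N<i<M-N$, orthogonal to $\hat p$ as well.
The dimension $n$ permits all these choices, and
\[
\frac{\norm{\hat p-p^\star}^2}{\norm{p^\star}^2}\ge\frac{\alpha^{2N+2}-\alpha^{2(M-N)}}{1-\alpha^{2M}}\ge\alpha^{2N+2}\big(1-\alpha^{2L_J}\big)\ge\frac{\alpha^{2N+2}}{4}.
\]
Since $L_J\ge2$, we have $\alpha\ge\exp(-2/L_J)$.
Lemma~\ref{le:hard}(a) now gives
\[
\eps\ge P(\hat y)\ge3\theta\,2^{-J}\exp\big(-2(N+1)/L_J\big).
\]
Hence, for every $J\ge0$,
\begin{equation}\label{eq:lower}
N+1\ge\frac{\theta\chi\kappa_J}{2}\,\ln\frac{3\theta}{2^J\eps}.
\end{equation}
If $\nu>0$, take the largest $J$ with $2^J\le\theta/\eps$, and use $\kappa_J\ge2^{\nu J}$.
If $\nu=0$, take $J=\lfloor\frac12\log_2(1/\eps)\rfloor$, and use $\kappa_J=J+1$.
If $\nu<0$, take $J=0$.
In each case \eqref{eq:lower} gives $N=\Omega(\Nc(\eps))$.
\end{proof}

\section{Variants and extensions}\label{sec:ext}
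In this section we drop Assumption~\ref{as:growth} and allow multiple solutions.
Constants may now depend on the instance.

\subsection{Quadratic growth and the KKT error bound}
Write $z=(y,\lambda)$.
The KKT mapping
\[
T(z):=\big(\partial g(y)+B^\top\lambda\big)\times\big(\partial d(\lambda)-By\big)
\]
is maximal monotone, and its zeros form the set $\mathcal Z^\star=\mathcal Y^\star\times\mathcal M^\star$ of saddle points of $\Lc$.
Put $\res(z):=\dist(0,T(z))$ and $\omega(\delta):=\delta\ln(2+1/\delta)$, with $\omega(0):=0$.
The function $\omega$ is increasing.
At a saddle point $z^\star=(y^\star,\lambda^\star)$, consider two properties.
\begin{itemize}
\item[(QG)] For some $\mu>0$ and all $z$ near $z^\star$,
\[
P(y)-F^\star\ge\mu\dist(y,\mathcal Y^\star)^2\quad\text{and}\quad F^\star-D(\lambda)\ge\mu\dist(\lambda,\mathcal M^\star)^2 .
\]
\item[(EB)] For some $C$ and all $z$ near $z^\star$, \ $\dist(z,\mathcal Z^\star)\le C\res(z)$.
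\end{itemize}
Property (QG) does not depend on the radii $R$ and $\Lambda$.
Indeed, by concavity, multiplying $\Lambda$ by $\vartheta\in(0,1)$ multiplies $P-F^\star$ by a factor between $\vartheta$ and $1$, and similarly for $D$.

\begin{theorem}\label{th:kkt}
Let $z^\star$ lie in the relative interior of $\mathcal Z^\star$; for example, let it be the only saddle point.
\begin{itemize}
\item[\rm(a)] {\rm(EB)} implies {\rm(QG)}.
\item[\rm(b)] {\rm(QG)} implies that $\dist(z,\mathcal Z^\star)\le C\,\omega(\res(z))$ for some $C$ and all $z$ near $z^\star$.
\item[\rm(c)] The modulus $\omega$ in {\rm(b)} cannot be replaced by any nondecreasing function that is $o(\omega)$ at $0$, even for $x,y\in\R^2$ and a unique saddle point.
\item[\rm(d)] If $f$, $g$ and $\Kc$ are semialgebraic, then {\rm(QG)} and {\rm(EB)} are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
The subgradient inequalities for $g$ and $d$ show that
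\begin{equation}\label{eq:sub}
\Lc(y,\lambda')-\Lc(y',\lambda)\le\ip{w,z-z'}\qquad\text{for all }w\in T(z)\text{ and all }z'.
\end{equation}
Let $z^+:=(I+T)^{-1}z$.
Applying \eqref{eq:sub} at $z^+$ with $w=z-z^+$ and $z'=z$ gives
\begin{equation}\label{eq:resolv}
\res(z^+)^2\le\norm{z-z^+}^2\le\Lc(y,\lambda^+)-\Lc(y^+,\lambda).
\end{equation}

(a)~Take $z=(y,\lambda^\star)$ with $y\in\dom g$ near $y^\star$.
Then $z^+$ is near $z^\star$, because the resolvent is nonexpansive.
So \eqref{eq:resolv} gives $\norm{z-z^+}^2\le P(y)-F^\star$, and (EB) gives $\dist(y,\mathcal Y^\star)\le(1+C)\norm{z-z^+}$.
The dual inequality is symmetric.

(b)~Translate so that $z^\star=0$ and $F^\star=0$.
Let $\Pi_1$ and $\Pi_2$ project onto the orthogonal complements of the spans of $\mathcal Y^\star$ and $\mathcal M^\star$.
Shrink the radii, and rescale the variables and $\Lc$.
Since $z^\star$ is a relative interior point, we may then assume the following.
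The radii are $R=\Lambda=1$.
Every vector of norm at most $2$ in the span of $\mathcal Y^\star$, or of $\mathcal M^\star$, belongs to that set.
On the unit balls, $P(y)\ge|y|^2$ and $-D(\lambda)\ge|\lambda|^2$.
Consequently \eqref{eq:minor} holds with $a=b=1/2$ after $g$ and $d$ are restricted to the unit balls.
We apply Lemma~\ref{le:key} to this restriction.

Let $\norm{z}\le1/2$, and let $w$ be the element of least norm in $T(z)$.
We may assume $0<\norm{w}\le1/8$, since the other cases are immediate.
Choose $j$ so that $t:=t_j=2^{-j/2}$ lies in $[8\norm{w},12\norm{w}]$.
The point $(\bar y,\bar\lambda):=(y-\Pi_1y,\lambda-\Pi_2\lambda)$ is the projection of $z$ onto $\mathcal Z^\star$.
Let $\delta$ be its distance from $z$.

Take $v$ in the range of $\Pi_1$ with $\norm{v}\le t$ and $\ip{v,y}=t|y|$, and take $\lambda_v$ from \eqref{eq:wit1}.
The vector $\lambda^\circ:=2\bar\lambda-(I-\Pi_2)\lambda_v$ lies in the span of $\mathcal M^\star$ and has norm at most $2$.
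So it is a dual solution, and $\Lc(y,\lambda^\circ)\ge0$.
By concavity, the point
\[
\lambda':=\tfrac12(\lambda_v+\lambda^\circ)=\bar\lambda+\tfrac12\Pi_2\lambda_v
\]
satisfies $\Lc(y,\lambda')\ge\frac12(t|y|-t^2)$.
Also $\Lc(\bar y,\lambda)\le0$.
Inequality \eqref{eq:sub} with $z'=(\bar y,\lambda')$ now gives
\[
t|y|\le t^2+2\norm{w}\delta+3(j+1)t\norm{w}.
\]
The same bound holds for $t|\lambda|$.
Add the two bounds, and use $\delta\le|y|+|\lambda|$ and $4\norm{w}\le t/2$.
We obtain $\delta\le4t+12(j+1)\norm{w}\le C\omega(\norm{w})$.

(c)~The instance in Lemma~\ref{le:hard}(b) has a unique saddle point and satisfies (QG).
Take $y$ as in that lemma, and let $z:=(y,0)$.
By \eqref{eq:resolv}, $\norm{z-z^+}^2\le s_m^2+3s_m\norm{z-z^+}$, so $\norm{z-z^+}\le4s_m$.
Hence $\res(z^+)\le4s_m$ and $\norm{z^+}\ge(\theta(m+1)-4)s_m$.
As $m\to\infty$, we have $z^+\to0$ and $\omega(4s_m)=O(ms_m)$.
This proves (c).

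(d)~Assume (QG), and fix a small closed ball $U$ centered at $z^\star$.
By the Tarski--Seidenberg theorem, the function
\[
\varphi(\delta):=\sup\{\dist(z,\mathcal Z^\star)\mid z\in U,\ \res(z)\le\delta\}
\]
is semialgebraic.
Such a function either vanishes near $0^+$ or is asymptotic to $C'\delta^r$ for some $C'\ne0$ and rational $r$ \cite{DM}.
By (b) we must have $r\ge1$.
So $\varphi(\delta)=O(\delta)$, which gives (EB).
\end{proof}

\begin{remark}\label{re:boundary}
Part (b) fails at relative boundary points.
Let $g$ be the indicator of $\{y\in\R^2\mid y_1^2\le y_2\le1\}$, and impose the constraint $y_2=0$.
Then $\mathcal Y^\star=\{0\}$ and $\mathcal M^\star=[0,\infty)$.
At $z^\star=0$, property (QG) holds, because $P(y)=\Lambda y_2\ge\Lambda\norm{y}^2/2$ on $\dom g$ and $-D(\lambda)=\min\{R,1\}\dist(\lambda,\mathcal M^\star)$.
But $z=((\delta,\delta^2),0)$ has residual at most $\delta^2$ and distance at least $\delta$ from $\mathcal Z^\star$.
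\end{remark}

\subsection{Application to the Chambolle--Pock method}
Fix steps $\tau_1,\tau_2>0$ with $\tau_1\tau_2\beta^2<1$.
The method of \cite{CP} iterates the map $G(y,\lambda):=(y^+,\lambda^+)$, where
\[
y^+:=\prox_{\tau_1g}(y-\tau_1B^\top\lambda),\qquad \lambda^+:=\prox_{\tau_2d}\big(\lambda+\tau_2B(2y^+-y)\big).
\]
The second step is an $x$-subproblem \eqref{eq:xsub}.
There is a positive definite matrix $H$ such that $H(z-Gz)\in T(Gz)$ for all $z$, and $G$ is firmly nonexpansive in the norm $\norm{\cdot}_H$ \cite{HY}.
Put $r(z):=\norm{z-Gz}_H$.

The restarted Halpern variant, used for linear programming in \cite{LY}, runs
\[
z^i:=\tfrac1{i+1}z^0+\tfrac{i}{i+1}Gz^{i-1},\qquad i=1,2,\dots,
\]
and restarts from $z^i$ as soon as $r(z^i)\le r(z^0)/2$.
Both the plain iterates and the restart points are Fej\'er monotone with respect to $\mathcal Z^\star$ and have vanishing residuals.
So each of these sequences converges to a saddle point.

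\begin{corollary}\label{co:pdhg}
Suppose that this limit lies in the relative interior of $\mathcal Z^\star$ and satisfies {\rm(QG)}.
Then the plain method reaches $\dist(z,\mathcal Z^\star)\le\eps$ in $O(\ln^3(1/\eps))$ iterations, and the restarted variant does so in $O(\ln^2(1/\eps))$ iterations.
For semialgebraic data, both need $O(\ln(1/\eps))$ iterations.
\end{corollary}

\begin{proof}
Let $\delta(z)$ be the distance from $z$ to $\mathcal Z^\star$ in the norm $\norm{\cdot}_H$.
Theorem~\ref{th:kkt}(b), applied at $Gz$, gives $\delta(z)\le C\omega(r(z))$ near the limit.
For small $\delta(z)>0$ this implies $r(z)\ge\delta(z)/(C'\ln(1/\delta(z)))$.

For the plain method, firm nonexpansiveness gives $\delta(Gz)^2\le\delta(z)^2-r(z)^2$.
Thus $O(j^2)$ iterations reduce $\delta$ from $2^{-j}$ to $2^{-j-1}$.
Summing over $j$ gives the first bound.

For Halpern's iteration, $r(z^i)\le2\delta(z^0)/(i+1)$ by \cite{Lie}.
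An epoch that starts near the limit with $r(z^0)>\eps^2$ therefore lasts at most $1+4\delta(z^0)/r(z^0)=O(\ln(1/\eps))$ iterations.
After $O(\ln(1/\eps))$ epochs we have $r\le\eps^2$, and then $\delta=o(\eps)$.

For semialgebraic data, Theorem~\ref{th:kkt}(d) gives $\delta(z)\le Cr(z)$.
Each halving in the two arguments above then takes $O(1)$ iterations.
\end{proof}

\appendix
\section{Appendix: Proofs of the technical lemmas}\label{sec:app}

\subsection{The proof of Lemma~\ref{le:seq}: Properties of the scales}\label{app:seq}
Part (a) follows by keeping only the last term of $\kappa_j$.

For (b), write $E_m=\sum_{i\le m}\sigma_is_mt_m/(s_it_i)$.
The terms with $i\le l$ sum to at most $E_l$.
The others sum to at most $\sum_{i>l}\sigma_i=\sigma_l\le E_l$.

For (c), the geometric series give $\sum_{i\le j}s_j/s_i\le\gamma$ and $\sum_{i\le j}t_j/t_i\le\gamma$.
Hence $\kappa_js_j=\sum_{i\le j}\sigma_i^as_j/s_i\le\gamma$, and likewise $\kappa_jt_j\le\gamma$.
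If $l<m$, then
\[
t_ls_m(\kappa_m-\kappa_l)=\sum_{l<i\le m}t_l\sigma_i^a\,\frac{s_m}{s_i}\le t_l\sigma_l^a\,\gamma=\gamma\sigma_l .
\]
If $l>m$, then in the same way $t_ls_m(\kappa_l-\kappa_m)=\sum_{m<i\le l}s_m\sigma_i^b\,t_l/t_i\le\gamma\sigma_m$. \qed

\subsection{The proof of Lemma~\ref{le:papa}: The estimate for one stage}\label{app:papa}
Put $\ell_i(y):=\Lc(y,\xi^i)-\norm{\xi^i-\lambda^0}^2/(2\varrho_i)$.
The smooth part of $\Psi_{\varrho_i}$ has a $\varrho_i\beta^2$-Lipschitz gradient, which equals $B^\top\xi^i$ at $\hat y^i$.
Therefore
\[
\Psi_{\varrho_i}(y)\le\ell_i(y)+\tfrac12\varrho_i\beta^2\norm{y-\hat y^i}^2 .
\]
The right-hand side is $\varrho_i\beta^2$-strongly convex and is minimized at $y^{i+1}$.
So, for every $y'\in\dom g$,
\begin{equation}\label{eq:three}
\Psi_{\varrho_i}(y^{i+1})\le\ell_i(y')+\tfrac12\varrho_i\beta^2\big(\norm{y'-\hat y^i}^2-\norm{y'-y^{i+1}}^2\big).
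\end{equation}
Define $\tilde y^i:=(i+1)\hat y^i-iy^i$.
Then $\tilde y^0=y^0$, and the extrapolation step gives $\tilde y^{i+1}=(i+1)y^{i+1}-iy^i$.
Take $y':=(iy^i+y)/(i+1)$ in \eqref{eq:three}, multiply by $i+1$, and use convexity and $(i+1)/\varrho_i=N/\rho$:
\begin{align*}
(i+1)\Psi_{\varrho_i}(y^{i+1})\le{}& \Big[i\Lc(y^i,\xi^i)-\frac{N}{2\rho}\norm{\xi^i-\lambda^0}^2\Big]+\Lc(y,\xi^i)\\
&+\frac{\rho\beta^2}{2N}\big(\norm{y-\tilde y^i}^2-\norm{y-\tilde y^{i+1}}^2\big).
\end{align*}
For $i\ge1$, the term in square brackets is at most $i\Psi_{\varrho_{i-1}}(y^i)$, because $N/\rho=i/\varrho_{i-1}$.
For $i=0$, its first summand is absent and it is nonpositive.
Sum over $i$, divide by $N$, and use the concavity of $\Lc(y,\cdot)$.
This gives \eqref{eq:papa}. \qed

\subsection{The proof of Lemma~\ref{le:hard}: Growth of the hard instances}\label{app:hard}
We will use, for $j,k\le J$,
\begin{equation}\label{eq:alpha}
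L_j|\alpha_j-\alpha_k|=\frac{|\kappa_j-\kappa_k|}{\kappa_k},
\end{equation}
which is at most $1$ when $j\le k$.
When $J=\infty$, all terms below that contain $p^\star$ are zero.

\emph{The saddle point.}
We have $f\ge0$, by the term $j=J$ or, if $J=\infty$, by letting $j\to\infty$.
At $y^\star$ the term $j=J$ vanishes.
Each term with $j<J$ is at most $6t_j\norm{p^\star}-\sigma_j\le(6\theta-1)\sigma_j<0$.
So $y^\star$ minimizes both $f$ and $g$, and we may take $x^\star=y^\star$, $\lambda^\star=0$ and $F^\star=0$.
Clearly $\norm{y^\star}\le\sqrt2\,\theta\le1$.
The $x$-subproblem is a proximal step for $f$, so it is solvable.
By Lemma~\ref{le:seq}(c), $f$ is Lipschitz with constant at most $6\sqrt2\,\theta\chi\gamma\le\chi$.
Since $d(\lambda)=f^*(\chi\lambda)$, it follows that $P=f+g$.

\emph{Primal growth.}
Let $y=(p,q)\in\dom g$ and write $y^\star=(p^\star,q^\star)$.
Then $p-p^\star=Q(q-q^\star)$, so these differences have the same norm $\delta$, and $\norm{y-y^\star}=\sqrt2\,\delta$.
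For $j\le J$,
\[
\norm{q-\alpha_jp}\ge\frac{\delta}{L_j}-|\alpha_j-\alpha_J|\,\norm{p^\star}.
\]
For finite $J$, the case $j=J$ gives $f(y)\ge6t_J\delta$, which is part (a).
For $j<J$, \eqref{eq:alpha} gives $f(y)\ge6t_j\delta-(6\theta+1)\sigma_j$.
As $t_j$ is decreasing, we obtain $f(y)\ge6t_j\delta-2\sigma_j$ for every $j\ge0$.

Now suppose that $P(y)\le\eps\le1$, and choose $j$ with $\sigma_j\le\eps<2\sigma_j$.
Then $\delta\le\frac23\sigma_j^a$, and hence $\norm{y-y^\star}\le\eps^a$.

\emph{Dual growth.}
Fix $m\ge0$ and a vector $u=(u_1,u_2)$ of norm $3s_m/\chi$.
Put $k:=\min\{m,J\}$, and let $p$ solve
\[
(I-\alpha_kQ)p=h+u_1-Qu_2 .
\]
Set $x:=(p,\alpha_kp)$ and $y:=x-u$, so that $y\in\dom g$.
We have
\[
(I-\alpha_kQ)(p-p^\star)=(\alpha_k-\alpha_J)Qp^\star+u_1-Qu_2,\qquad \norm{(I-\alpha_kQ)^{-1}}\le L_k.
\]
By Lemma~\ref{le:seq}(a), $\norm{p^\star}\le\theta\sigma_k^a\le\theta\kappa_ks_k$.
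Therefore
\[
\norm{p-p^\star}\le\norm{p^\star}+\sqrt2\,L_k\norm{u}\le6\theta\kappa_ks_k,\qquad \norm{p}\le7\theta\kappa_ks_k.
\]
In particular, $\norm{y-y^\star}\le\sqrt2\,(6\theta\gamma+3/\chi)\le1$.
By \eqref{eq:alpha} and Lemma~\ref{le:seq}(c), the $j$-th term of $f(x)$ is at most
\[
42\theta\,t_js_k|\kappa_j-\kappa_k|-o_j\le\sigma_{\min\{j,k\}}-o_j .
\]
For $j<k$ this bound is $0$.
For $j=k$ the term itself is $-o_k\le0$.
For $j>k$ we must have $k=m$, and the bound is at most $\sigma_m$.
Hence $f(x)\le\sigma_m$, and
\begin{equation}\label{eq:dualwit}
\Lc(y,\lambda)\le f(x)+\chi\ip{\lambda,y-x}\le\sigma_m-\chi\ip{\lambda,u}\qquad\text{for all }\lambda .
\end{equation}
Choosing $u$ in the direction of $\lambda$ gives $-D(\lambda)\ge3s_m\norm{\lambda}-\sigma_m$.
If $-D(\lambda)\le\eps\le1$, choose $m$ with $\sigma_m\le\eps<2\sigma_m$.
Then $\norm{\lambda}\le\sigma_m^b\le\eps^b$, and Assumption~\ref{as:growth} holds.

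\emph{Part (b).}
In the last construction take $u=(3s_m/\chi,0)$.
Then $p=3\theta(m+1)s_m$ and $y=(\alpha_mp,\alpha_mp)$, with $\frac12\le\alpha_m\le1$.
This gives the bounds on $\norm{y}$.
The bound on $\Lc$ is \eqref{eq:dualwit}, since $\sigma_m=s_m^2$. \qed

\begin{thebibliography}{99}
\bibitem{AZ} Z.~Allen-Zhu. How to make the gradients small stochastically: Even faster convex and nonconvex SGD. In \emph{NeurIPS}, 2018.
\bibitem{AHLL} D.~Applegate, O.~Hinder, H.~Lu, and M.~Lubin. Faster first-order primal-dual methods for linear programming using restarts and sharpness. \emph{Math. Program.}, 201, 2023.
\bibitem{AG} F.~J. Arag\'on Artacho and M.~H. Geoffroy. Characterization of metric regularity of subdifferentials. \emph{J. Convex Anal.}, 15, 2008.
\bibitem{CP} A.~Chambolle and T.~Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. \emph{J. Math. Imaging Vis.}, 40, 2011.
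\bibitem{DEM} M.~Derezi\'nski, E.~N. Epperly, and R.~A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.
\bibitem{DeV} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem{DSZ} C.~Ding, D.~Sun, and L.~Zhang. Characterization of the robust isolated calmness for a class of conic programming problems. \emph{SIAM J. Optim.}, 27, 2017.
\bibitem{DM} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.}, 84, 1996.
\bibitem{DL} D.~Drusvyatskiy and A.~S. Lewis. Error bounds, quadratic growth, and linear convergence of proximal methods. \emph{Math. Oper. Res.}, 43, 2018.
\bibitem{Fer} O.~Fercoq. Quadratic error bound of the smoothed gap and the restarted averaged primal-dual hybrid gradient. \emph{Open J. Math. Optim.}, 4, 2023.
\bibitem{GPS} A.~Gilpin, J.~Pe\~na, and T.~Sandholm. First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. \emph{Math. Program.}, 133, 2012.
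\bibitem{HY} B.~He and X.~Yuan. Convergence analysis of primal-dual algorithms for a saddle-point problem: From contraction perspective. \emph{SIAM J. Imaging Sci.}, 5, 2012.
\bibitem{JTZ} L.~Jiang, K.~Tang, and Z.~Zhang. Optimal parameter-free first-order methods for convex optimization with unknown growth and smoothness. arXiv:2607.11878, 2026.
\bibitem{KJY} S.~Kang, X.~Jiang, and H.~Yang. Local linear convergence of the alternating direction method of multipliers for semidefinite programming under strict complementarity. arXiv:2503.20142, 2025.
\bibitem{Lie} F.~Lieder. On the convergence rate of the Halpern-iteration. \emph{Optim. Lett.}, 15, 2021.
\bibitem{LY} H.~Lu and J.~Yang. Restarted Halpern PDHG for linear programming. arXiv:2407.16144, 2024.
\bibitem{Nem} A.~S. Nemirovsky. Information-based complexity of linear operator equations. \emph{J. Complexity}, 8, 1992.
\bibitem{NN} A.~S. Nemirovskii and Yu.~E. Nesterov. Optimal methods of smooth convex minimization. \emph{USSR Comput. Math. Math. Phys.}, 25, 1985.
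\bibitem{Nes} Yu.~Nesterov. Smooth minimization of non-smooth functions. \emph{Math. Program.}, 103, 2005.
\bibitem{OX} Y.~Ouyang and Y.~Xu. Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. \emph{Math. Program.}, 185, 2021.
\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{RA} V.~Roulet and A.~d'Aspremont. Sharpness, restart, and acceleration. \emph{SIAM J. Optim.}, 30, 2020.
\bibitem{TD} Q.~Tran-Dinh. Proximal alternating penalty algorithms for nonsmooth constrained convex optimization. arXiv:1711.01367, 2017.
\bibitem{TAFC} Q.~Tran-Dinh, A.~Alacaoglu, O.~Fercoq, and V.~Cevher. An adaptive primal-dual framework for nonsmooth convex minimization. \emph{Math. Program. Comput.}, 12, 2020.
\bibitem{WYLN} X.~Wei, H.~Yu, Q.~Ling, and M.~J. Neely. Solving non-smooth constrained programs with lower complexity than $O(1/\varepsilon)$: A primal-dual homotopy smoothing approach. In \emph{NeurIPS}, 2018.
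\bibitem{WS} B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing composite objectives. In \emph{NeurIPS}, 2016.
\bibitem{WG} Y.~Wu and B.~Grimmer. A parameter-free restart scheme without logarithmic overheads in sublinear regimes. arXiv:2605.30502, 2026.
\bibitem{XYLY} Y.~Xu, Y.~Yan, Q.~Lin, and T.~Yang. Homotopy smoothing for non-smooth problems with lower complexity than $O(1/\epsilon)$. In \emph{NeurIPS}, 2016.
\end{thebibliography}

\end{document}
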